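# QZE and IZE at arbitrary coupling and the neutron decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact identity for the change of the decay rate of an unstable state with the rate at which it is measured. It holds in the Lee model at any coupling and any rate, for dephasing, for randomly timed projective measurements and for an absorbing detector. It implies that measuring more often accelerates the decay for all parameter values if and only if the self-energy satisfies $\mathrm{Re}\,\Sigma'\le0$. For a width function $\Gamma(\omega)=g^2\omega^\alpha$, the inverse Zeno effect (IZE) therefore starts at $\alpha=1/2$, rather than at the value $\alpha=1$ given by convexity criteria. This threshold is sharp and survives a high-energy form factor. Below it, slow dephasing gives the quantum Zeno effect (QZE) at every coupling if $0<\alpha\le1/7$, while strong coupling reverses the effect above a second exponent $\alpha_*\in(0.25,0.26)$. For the neutron, an IZE of the size of the lifetime anomaly would require the environment to supply at least 1.5 keV per decay.

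## 1. Introduction

Measurements can slow down the decay of an unstable state (QZE) or speed it up (IZE) [1–4], and both effects have been observed [5]. A basic problem is to tell which one occurs from the width function $\Gamma(\omega)$.

For $\Gamma(\omega)=g^2\omega^\alpha$, Giacosa [6] averaged the width over a rectangle of half-width $\lambda$ around the on-shell energy $\omega_n$. With $\Gamma_n=\Gamma(\omega_n)$, he obtained

$$\Gamma^{\rm meas}=\Gamma_n\left[1+\frac{\alpha(\alpha-1)}{6}\frac{\lambda^2}{\omega_n^2}+\dots\right].\tag{1}$$

This gives the QZE for $0<\alpha<1$ and the IZE for $\alpha<0$ or $\alpha>1$ (see also Ref. [7]). He argued that the same ranges apply to the standard response functions. Zhang *et al.* [8] had earlier proposed the sign of $\Gamma''(\omega_n)$ as a criterion. These results are of lowest order in the coupling and use only the central part of the response function. The tails are known to matter [9], and Ref. [8] notes, with $\alpha=0.8$ as an example, that they can produce an IZE below $\alpha=1$.

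Less is known beyond weak coupling. The residue condition of Facchi, Nakazato and Pascazio [3] guarantees an IZE for some measurement interval. Lorentzian width functions can be solved [3,10], and Exner [11] treated infinitely frequent measurements. The general criteria of Refs. [12–14] take as input the survival probability, the detection-time statistics or a dynamical spectral gap. To our knowledge, no earlier criterion on $\Gamma(\omega)$ fixes the direction of the effect at all couplings and all rates.

In this work we prove such a criterion. In Sec. 2 we define the measurements and compute the measured width without expanding in the coupling. In Sec. 3 we derive the identity and the criterion. In Sec. 4 we apply them to power laws and show why the ranges read off from Eq. (1) do not carry over to these measurements. Sec. 5 concerns the neutron, and Sec. 6 contains the conclusions.

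## 2. QZE and IZE: general framework

We set $\hbar=1$ and count energies from the decay threshold, so that $\Gamma(\omega)=0$ for $\omega<0$. The Lee Hamiltonian [15] is

$$H=\omega_n|n\rangle\langle n|+\int_0^\infty d\omega\,\omega|\omega\rangle\langle\omega|+\int_0^\infty d\omega\sqrt{\frac{\Gamma(\omega)}{2\pi}}\,\big(|n\rangle\langle\omega|+|\omega\rangle\langle n|\big).\tag{2}$$

For $\mathrm{Im}\,z>0$ its propagator is

$$\langle n|(z-H)^{-1}|n\rangle=\frac1{z-\omega_n-\Sigma(z)},\qquad \Sigma(z)=\frac1{2\pi}\int_0^\infty\frac{\Gamma(\omega)\,d\omega}{z-\omega}.\tag{3}$$

Both $\Gamma$ and $\Sigma$ are proportional to $g^2$. We assume that $0<\int\Gamma\,d\omega/(1+\omega^2)<\infty$ and that $\Sigma(z)/z\to0$ uniformly as $|z|\to\infty$ in the upper half-plane. If the integral in Eq. (3) diverges at high energy, it is subtracted at $z=0$ and $\omega_n$ is the renormalized energy. This still defines a self-adjoint $H$ [16].

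Let $P=|n\rangle\langle n|$ and $P_\perp=1-P$. A measurement of rate $\lambda$ is described by

$$\dot\rho=-i[H,\rho]-\lambda\,(P\rho P_\perp+P_\perp\rho P)-2\theta\lambda\,P_\perp\rho P_\perp,\qquad\rho(0)=P,\tag{4}$$

with $0\le\theta\le1$. This family contains three standard schemes:

- $\theta=0$: white-noise dephasing or, equivalently, unread projective measurements at Poisson-distributed times.
- $\theta=1/2$: projective measurements at Poisson-distributed times, stopped when the decay is found [12].
- $\theta=1$: a detector that continuously absorbs the decay products [4,17].

As in Ref. [6], a width is an inverse mean lifetime:

$$\Gamma^{\rm meas}(\lambda)=\frac1T,\qquad T=\int_0^\infty p(t)\,dt,\qquad p(t)=\langle n|\rho(t)|n\rangle.\tag{5}$$

We speak of the IZE where $\Gamma^{\rm meas}$ increases with $\lambda$, and of the QZE where it decreases.

We compute $T$ by the usual renewal argument (cf. Ref. [12]). Put $\mu=(1-\theta)\lambda$, $\kappa=\theta\lambda$ and $H_{\rm eff}=H-i\mu P-i\kappa P_\perp$. Then Eq. (4) reads

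$$\dot\rho=-i(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger)+2\mu\,p(t)P .$$

The last term restarts the evolution in $|n\rangle$. With $a(t)=\langle n|e^{-iH_{\rm eff}t}|n\rangle$, we have

$$p(t)=|a(t)|^2+2\mu\int_0^t|a(t-t')|^2p(t')\,dt' .$$

Iteration gives $T=A\sum_{j\ge0}(2\mu A)^j$, where $A=\int_0^\infty|a|^2dt$.

Since $H_{\rm eff}=H-i\kappa-i(\mu-\kappa)P$, Eq. (3) yields

$$G(z)\equiv-i\int_0^\infty e^{izt}a(t)\,dt=\frac1{z-\omega_n+i\mu-\Sigma(z+i\kappa)}.\tag{6}$$

If $\mu>0$, then $|G|\le1/\mu$. If $\kappa>0$, the denominator is continuous and has a positive imaginary part for $\mathrm{Im}\,z\ge0$. Hence, for every $\lambda>0$,

$$|G(z)|\le\frac{\rm const}{1+|z|}\quad\text{in the upper half-plane.}\tag{7}$$

On the real axis we write $G=u-iv$. By Plancherel's theorem,

$$w(\omega)=\frac{|G(\omega)|^2}{2\pi A}\tag{8}$$

is a probability density. Let $L_\kappa(\omega)=\kappa/[\pi(\omega^2+\kappa^2)]$, with $L_0=\delta$. Then $v=(\mu+\frac12L_\kappa*\Gamma)|G|^2$. The bounded positive harmonic function $-\mathrm{Im}\,G$ is the Poisson integral of $v$, and $zG\to1$, so $\int v\,d\omega=\pi$. This says that $1=2\mu A+A\int w\,(L_\kappa*\Gamma)\,d\omega$. The series for $T$ therefore converges, and

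$$\Gamma^{\rm meas}=\frac1A-2\mu=\int_0^\infty f(\omega)\Gamma(\omega)\,d\omega,\qquad f=L_\kappa*w.\tag{9}$$

The exact response function $f$ depends on the coupling and is normalized on the whole real line. If the propagator (3) is bounded, Eq. (7) holds uniformly as $\lambda\to0$, and $\Gamma^{\rm meas}$ tends to its unmonitored value.

We also need the limit $g\to0$ at fixed $\lambda>0$. For $\mu>0$, Eq. (7) is uniform in small $g$, and $w\to L_\mu(\omega-\omega_n)$ with dominated convergence. For $\mu=0$, the bound is uniform outside any neighborhood of $\omega_n$, while $A\to\infty$ by Fatou's lemma, so $w$ concentrates at $\omega_n$. Since $L_\mu*L_\kappa=L_\lambda$, both cases give the Kofman–Kurizki formula [2]:

$$\Gamma^{\rm meas}=(L_\lambda*\Gamma)(\omega_n)+o(g^2)=-2\,\mathrm{Im}\,\Sigma(\omega_n+i\lambda)+o(g^2).\tag{10}$$

## 3. QZE and IZE: an exact criterion

Define

$$k(\omega,\omega')=-\frac{\Sigma(\omega+i\kappa)-\Sigma(\omega'+i\kappa)}{\omega-\omega'},\qquad\text{so that}\qquad 1+k=\frac{G(\omega)^{-1}-G(\omega')^{-1}}{\omega-\omega'}.$$

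We denote by $\langle\!\langle\cdot\rangle\!\rangle$ the average with weight $w(\omega)w(\omega')$, taken over $|\omega-\omega'|>\epsilon$ with $\epsilon\to0$.

Regard $A$ as a function of $\mu$ and $\kappa$. Equation (7) holds locally uniformly in these parameters, which justifies differentiating $A$ under the integral in $\mu$. For $\kappa>0$ the same is true in $\kappa$, because Cauchy's estimate gives $\Sigma'(\omega+i\kappa)=o(|\omega|)$.

We start with $\mu$. From $\partial_\mu G=-iG^2$,

$$\partial_\mu A=-\frac1\pi\int|G|^2v\,d\omega.\tag{11}$$

Since $\mathrm{Re}\,G^{-1}=u/|G|^2$, we also have

$$|G(\omega)|^2|G(\omega')|^2\,(1+\mathrm{Re}\,k)=\frac{u(\omega)|G(\omega')|^2-u(\omega')|G(\omega)|^2}{\omega-\omega'}.\tag{12}$$

Integrate this over $|\omega-\omega'|>\epsilon$. The two terms on the right are absolutely integrable and contribute equally. By Eq. (7), $G$ belongs to the Hardy space $H^2$, so the dispersion relation

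$$\lim_{\epsilon\to0}\int_{|\omega-\omega'|>\epsilon}\frac{u(\omega)\,d\omega}{\omega-\omega'}=\pi v(\omega')$$

holds in $L^2$. As $|G|^2\in L^2$, we may pass to the limit:

$$4\pi^2A^2\big(1+\langle\!\langle\mathrm{Re}\,k\rangle\!\rangle\big)=2\pi\int|G|^2v\,d\omega=-2\pi^2\,\partial_\mu A.$$

With Eq. (9), this becomes

$$\partial_\mu\Gamma^{\rm meas}=2\langle\!\langle\mathrm{Re}\,k\rangle\!\rangle.\tag{13}$$

Next, let $\kappa>0$. Raising both $\mu$ and $\kappa$ by $h$ multiplies $a(t)$ by $e^{-ht}$, so $(\partial_\mu+\partial_\kappa)A=-2\int_0^\infty t|a|^2dt$. Plancherel's theorem and $\int|e^{iht}-1|^2h^{-2}dh=2\pi t$ give the classical Douglas formula

$$\iint\frac{|G(\omega)-G(\omega')|^2}{(\omega-\omega')^2}\,d\omega\,d\omega'=4\pi^2\int_0^\infty t|a|^2dt.$$

Its left side equals $4\pi^2A^2\langle\!\langle|1+k|^2\rangle\!\rangle$. Therefore

$$(\partial_\mu+\partial_\kappa)\Gamma^{\rm meas}=2\langle\!\langle|1+k|^2\rangle\!\rangle-2.\tag{14}$$

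Finally, $d/d\lambda=(1-2\theta)\partial_\mu+\theta(\partial_\mu+\partial_\kappa)$. Combining Eqs. (13) and (14), we obtain the main result:

$$\boxed{\ \frac{d\Gamma^{\rm meas}}{d\lambda}=2\,\big\langle\!\big\langle\,\mathrm{Re}\,k+\theta\,|k|^2\,\big\rangle\!\big\rangle\ }\tag{15}$$

It holds for every coupling, every $\omega_n$, every $\lambda>0$ and every $\theta\in[0,1]$.

The weight $w$ is complicated, but to fix a sign we need only its positivity. Suppose that $\mathrm{Re}\,\Sigma'\le0$ in the upper half-plane. This harmonic function does not vanish identically, because $\Sigma'<0$ on the negative axis. It is therefore strictly negative.

For $\kappa>0$, $k$ is the mean of $-\Sigma'$ along a horizontal segment, so $\mathrm{Re}\,k>0$. For $\kappa=0$, the limit gives $\mathrm{Re}\,k\ge0$, with strict inequality when $\omega,\omega'<0$. In both cases the right side of Eq. (15) is positive.

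Conversely, suppose that $\Gamma^{\rm meas}$ increases with $\lambda$ for all $g$ and all real $\omega_n$. By Eq. (10), $-\mathrm{Im}\,\Sigma(\omega_n+i\lambda)$ is nondecreasing in $\lambda$. Its derivative is $-\mathrm{Re}\,\Sigma'(\omega_n+i\lambda)$. Thus, for each $\theta$,

$$\boxed{\ \text{IZE for all }\lambda,\ g,\ \omega_n\quad\Longleftrightarrow\quad\mathrm{Re}\,\Sigma'(z)\le0\ \text{ for }\mathrm{Im}\,z>0\ }\tag{16}$$

Physically, the level shift $\mathrm{Re}\,\Sigma$ must be a nonincreasing function of the energy. To lowest order in $g$, the residue condition of Ref. [3] tests this property at the single energy $\omega_n$.

For dephasing ($\theta=0$), the identity has a second useful form in terms of the spectral function $d=v/\pi$. Closing the contour gives $\int G^2d\omega=\int G^3d\omega=0$. Hence $\int u^2=\int v^2$ and $3\int u^2v=\int v^3$. Equations (9) and (11) then yield

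$$\frac{d\Gamma^{\rm meas}}{d\lambda}=\frac43\,\frac{\int d(\omega)^3\,d\omega}{\big(\int d(\omega)^2\,d\omega\big)^2}-2\ \ge\ -\frac23,\tag{17}$$

where the inequality is Cauchy–Schwarz. Since $|G|$ decreases with $\lambda$, dominated convergence extends Eq. (17) to $\lambda=0^+$ whenever the unmonitored $d$ is in $L^3$.

The IZE thus occurs when the ratio of integrals exceeds its Breit–Wigner value $3/2$, and the QZE when it is smaller. The constant $-2/3$ is optimal, since a rectangular $d$ attains it at $\lambda=0^+$.

## 4. QZE and IZE: power laws

### The IZE from $\alpha=1/2$ upward

For $\Gamma=g^2\omega^\alpha$ with $0<|\alpha|<1$, no cutoff is needed, and

$$\Sigma(z)=c\,(-z)^\alpha,\qquad c=\frac{g^2}{2\sin\pi\alpha},\qquad-\pi<\arg(-z)<0.\tag{18}$$

The argument of $-\Sigma'=c\alpha(-z)^{\alpha-1}$ covers the interval $(0,(1-\alpha)\pi)$. Condition (16) therefore holds exactly when $\alpha\ge1/2$:

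$$\text{IZE for all }g,\ \omega_n,\ \lambda,\ \theta\quad\text{if}\quad\tfrac12\le\alpha<1.\tag{19}$$

The endpoint is the threshold law of a two-body s-wave decay.

For $\alpha\ge1$ the power law must be modified above some scale $\Lambda$. Condition (16) is preserved by positive superpositions and by shifts of the threshold, so it holds for superpositions of square-root thresholds. In particular, for any $\alpha>1/2$, take

$$\Gamma(\omega)=\frac{g^2}{B(\alpha-\frac12,\frac32)}\int_0^{\min(\omega,\Lambda)}s^{\alpha-3/2}\sqrt{\omega-s}\;ds,\tag{20}$$

where $B$ is Euler's beta function. This width equals $g^2\omega^\alpha$ for $\omega\le\Lambda$, and it gives the IZE for all $g,\omega_n,\lambda,\theta$ and $\Lambda$.

Now consider instead a form factor, $\Gamma=g^2\omega^\alpha\phi(\omega/\Lambda)$ with $\alpha>1/2$. We take $\phi$ positive, smooth on $[0,\infty)$ and rapidly decreasing together with its derivatives, with $\phi(0)=1$. Here the QZE must set in as $\lambda\to\infty$, so some restriction on $\lambda$ is unavoidable.

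Write $\Sigma(z)=-g^2\Lambda^\alpha F(z/\Lambda)$. Then $F$ is bounded and continuous up to the real axis, and

$$F'(\zeta)=\frac1{2\pi}\int_0^\infty\frac{(x^\alpha\phi)'}{x-\zeta}\,dx .$$

Cauchy integrals of Hölder-continuous functions are continuous up to the axis, so $F'$ is bounded away from $\zeta=0$. Near the origin there are three cases:

- For $1/2<\alpha<1$, $F'=\alpha(-\zeta)^{\alpha-1}/(2\sin\pi\alpha)+O(1)$.
- For $\alpha=1$, $F'=-\ln(-\zeta)/2\pi+O(1)$.
- For $\alpha>1$, $F'$ is continuous, with $F'(0)=\int x^{\alpha-2}\phi\,dx/2\pi>0$.

In each case there are constants $m,M,\delta>0$, depending only on $\alpha$ and $\phi$, such that $\mathrm{Re}\,F'\ge m$ for $|\zeta|\le\delta$ and $\mathrm{Re}\,F'\ge-M$ everywhere.

Let $\Sigma_{\max}=g^2\Lambda^\alpha\sup|F|$, and suppose that $\lambda\le\delta\Lambda/2$ and $|\omega_n|+\Sigma_{\max}\le\delta\Lambda/4$. Then $|G|\le2/|\omega|$ for $|\omega|>\delta\Lambda/2$. Also, Eq. (9) gives $1/A\le2\lambda+2\Sigma_{\max}$. The weight of $w$ in the region $|\omega|>\delta\Lambda/2$ is thus at most

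$$\varepsilon=\frac{16(\lambda+\Sigma_{\max})}{\pi\delta\Lambda}.$$

Equation (15) now gives $d\Gamma^{\rm meas}/d\lambda\ge2g^2\Lambda^{\alpha-1}[m-2\varepsilon(m+M)]$. Hence there is a constant $C=C(\alpha,\phi)>0$ such that

$$\text{IZE for }\alpha>\tfrac12\quad\text{whenever}\quad\lambda,\ |\omega_n|,\ g^2\Lambda^\alpha\le C\Lambda.\tag{21}$$

No relation among $\lambda$, $\omega_n$ and $\Gamma_n$ is required.

### Weak coupling

Let $\omega_n>0$, $|\alpha|<1$ and $x=\lambda/\omega_n$. By Eqs. (10) and (18), $\Gamma^{\rm meas}/\Gamma_n$ tends for $g\to0$ to

$$R(x)=(1+x^2)^{\alpha/2}\,\frac{\sin[\alpha(\pi-\arctan x)]}{\sin\pi\alpha},\tag{22}$$

with $\alpha=0$ understood as a limit. Its derivative is

$$R'(x)=\frac{\alpha}{\sin\pi\alpha}(1+x^2)^{(\alpha-1)/2}\cos[(1-\alpha)(\pi-\arctan x)].$$

The sign of the cosine gives the following classification.

| Exponent | Behavior of $R$ as $\lambda$ grows | Eq. (1) |
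|---|---|---|
| $-1<\alpha<-1/2$ | IZE, then QZE | IZE |
| $-1/2\le\alpha\le0$ | QZE throughout | IZE (no effect at $\alpha=0$) |
| $0<\alpha<1/2$ | QZE up to $x=\cot\frac{\pi\alpha}{2(1-\alpha)}$, then IZE | QZE |
| $1/2\le\alpha<1$ | IZE throughout | QZE |

For $\alpha\le0$ the limit $g\to0$ must be taken before $\lambda\to0$, because $H$ has a bound state. With a form factor, Eq. (22) is recovered as $\Lambda\to\infty$ by dominated convergence. The threshold in Eq. (21) therefore cannot be lowered either.

For slow measurements, Eq. (1) is replaced by

$$R=1-\alpha\cot(\pi\alpha)\,\frac{\lambda}{\omega_n}+o\!\left(\frac\lambda{\omega_n}\right).\tag{23}$$

This expansion also holds for periodic measurements of spacing $1/\lambda$, whose response function is $\lambda[1-\cos(\Delta/\lambda)]/(\pi\Delta^2)$ with $\Delta=\omega-\omega_n$ [2]. To see this, note that

$$\chi(\Delta)=\frac{\Gamma(\omega_n+\Delta)-\Gamma_n-\Gamma'(\omega_n)\,\Delta\,\mathbf 1_{|\Delta|<\omega_n}}{\pi\Delta^2}$$

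is integrable. The change of the width is $\lambda\int\chi\,\Delta^2/(\Delta^2+\lambda^2)\,d\Delta$ for the Lorentzian and $\lambda\int\chi\,[1-\cos(\Delta/\lambda)]\,d\Delta$ for periodic measurements. Both equal $\lambda\int\chi\,d\Delta+o(\lambda)$, by dominated convergence and the Riemann–Lebesgue lemma respectively.

Equation (1) is correct for a narrow rectangle. Ref. [6] extends it by writing other response functions as mixtures of rectangles. For the two functions above, however, rectangles wider than $\omega_n$ carry a weight of order $\lambda/\omega_n$. Equation (1) does not apply to them, and they supply the leading term in Eq. (23).

### The QZE below $\alpha=1/2$ at finite coupling

We now take $0<\alpha<1/2$ and $\theta=0$, and study the slope at $\lambda=0^+$. Choose units with $c=1$, and put

$$E=\omega_n>0,\qquad\beta=1-\alpha,\qquad\nu=\alpha/\beta.$$

Since $\Gamma_n/\omega_n=2E^{-\beta}\sin\pi\alpha$, varying $E$ covers all couplings. The unmonitored $G$ is bounded. Define

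$$y=-G(-s)=\frac1{s+s^\alpha+E},\qquad q=s^\alpha y,\qquad I_r(E)=\int_0^\infty s^{-r\alpha}\,y\,(r+q)\,ds\quad(r=0,1,2).$$

Rotating the contour to the negative axis gives, for $0<\sigma<1$ and $j=1,2$,

$$\int_0^\infty\omega^{-\sigma}G^j\,d\omega=(-1)^{j+1}e^{-i\pi\sigma}\int_0^\infty s^{-\sigma}y^j\,ds.$$

On the negative axis $v=0$ and $|G|=y$. On the positive axis, with $Y=\omega^\alpha\sin\pi\alpha$, we have $|G|^2=v/Y$ and $2|G|^2v=v/Y^2-\mathrm{Re}\,G^2/Y$. It follows that $2\pi A=I_1$ and, by Eq. (11), $-2\pi\,\partial_\mu A=I_2\cot\pi\alpha$. Thus

$$\frac{d\Gamma^{\rm meas}}{d\lambda}\bigg|_{0^+}=-\frac{2\Phi}{I_1^2},\qquad\Phi=I_1^2-\pi\cot(\pi\alpha)\,I_2.\tag{24}$$

Slow dephasing gives the QZE when $\Phi>0$ and the IZE when $\Phi<0$.

*Moderate coupling.* Put $s=E\xi$, and let $\langle\cdot\rangle$ be the average over $\xi>0$ with probability density $\xi^{-\alpha}\sin(\pi\alpha)/[\pi(1+\xi)]$. Using $y=(1-q)/(s+E)$, we find

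$$E^{2\alpha}\Phi=\frac{\pi^2}{\sin^2\pi\alpha}\Big[\cos(\pi\alpha)\,\langle\xi^{-\alpha}(q+q^2)\rangle-2\langle q^2\rangle+\langle q^2\rangle^2\Big].\tag{25}$$

Now $q\le E^{-\beta}\xi^\alpha/(1+\xi)$. This shows that $E^{2\alpha}\Phi\to0$ as $E\to\infty$. It also gives $\xi^{-\alpha}q\ge E^\beta q^2$, so $\Phi>0$ whenever $E^\beta\cos\pi\alpha\ge2$. That is,

$$\text{QZE for }0<\alpha<\tfrac12\quad\text{if}\quad\Gamma_n/\omega_n\le\tfrac12\sin2\pi\alpha.\tag{26}$$

*Strong coupling.* As $E\to0$, the integrals converge monotonically to beta integrals in the variable $s^\beta$. With primes denoting $d/dE$,

$$I_1(0)=\frac{\pi}{\beta^2\sin\pi\nu},\qquad I_2(0)=\frac{2\pi}{\beta^2\sin2\pi\nu},$$
$$-I_1'(0)=\frac{4\pi\nu}{\beta^2\sin2\pi\nu},\qquad I_1''(0)=\frac{9\pi\nu(1+3\nu)}{\beta^2\sin3\pi\nu}.\tag{27}$$

Each formula holds while the argument of its sine is below $\pi$. Otherwise the integral diverges. The slope (24) therefore tends to $+\infty$ for $1/3\le\alpha<1/2$. For $\alpha<1/3$ it tends to $2(K-1)$, where

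$$K(\alpha)=(1-\alpha)^2\,\frac{\tan\frac{\pi\alpha}{1-\alpha}}{\tan\pi\alpha}.\tag{28}$$

The equation $K=1$ has exactly one root $\alpha_*$ in $(0,1/3)$. Indeed, $\ln(\tan\pi x/\pi x)=\sum_{j\ge1}t_jx^{2j}$ with $t_j=(4^j-2)\zeta(2j)/j>0$. Putting $\ell=-\ln\beta$, we get

$$\frac{\ln K}{\ell}=-1+\sum_{j\ge1}t_j\,\alpha^{2j}\,\frac{e^{2j\ell}-1}{\ell},$$

which increases strictly from $-1$ to $\infty$. Since $K(1/4)=9\sqrt3/16<1$ and $K(0.26)\approx1.02$, the root lies in $(0.25,0.26)$. At sufficiently strong coupling, then,

$$\text{QZE for }0<\alpha<\alpha_*,\qquad\text{IZE for }\alpha_*<\alpha<\tfrac12.\tag{29}$$

*All couplings.* Let $\alpha\le1/7$, that is, $\nu\le1/6$. For $r=1,2$, the integral of $\frac{d}{ds}[s^{1-r\alpha}y(r+q)]$ over $s>0$ vanishes. Using $(s+E)y=1-q$, this gives the recurrence

$$r\alpha I_r+EI_r'=-\beta I_{r-1}'.\tag{30}$$

With $Q=I_0'/I_1'>0$, it follows that

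$$(E^{2\alpha}\Phi)'=\beta E^{2\alpha-1}(-I_1')\,\big[2I_1Q-\pi\cot\pi\alpha\big].\tag{31}$$

We show that $Q$ is nonincreasing. Put $W=s+s^\alpha$, $Z=ds/dW$ and $\eta=1-Z=\alpha s^{-\beta}Z$. For $r=0,1$, integration by parts gives $-I_r'=\int_0^\infty m_r\,(W+E)^{-2}dW$, where

$$m_0=\frac{d(s^\alpha Z)}{dW}=\frac{Z\eta(\nu+\eta)}\nu,\qquad m_1=s^{-\alpha}Z+\frac{dZ}{dW}=\frac{s^{-\alpha}Z(\nu+\eta^2)}\nu .$$

Hence

$$\frac{m_0}{m_1}=\alpha^\nu(1-\eta)^\nu\eta^{1-\nu}\,\frac{\nu+\eta}{\nu+\eta^2}.$$

The $\eta$-derivative of this ratio has the sign of $\nu(1-\nu)+2(1-\nu)\eta-(3+\nu)\eta^2$, which changes once, from positive to negative. Since $\eta$ is monotonic in $W$, the function $m_0-bm_1$ has, for any constant $b$, at most the sign pattern $(-,+,-)$.

The kernel $(W+E)^{-2}=\int_0^\infty te^{-tW}e^{-tE}dt$ is totally positive. Such a kernel cannot increase the number of sign changes, and it preserves their order when the number is unchanged [18]. So $Q-b$ never has the pattern $(+,-,+)$. Once $Q$ has fallen, it cannot rise again.

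It remains to check that $Q'(0)<0$. Equation (30) gives $\beta Q'=\alpha\,(I_1I_1''/I_1'^2-1)-1$. At $E=0$, Eq. (27) and $\nu\le1/6$ give

$$\frac{I_1I_1''}{I_1'^2}=\frac{9(1+3\nu)}{16\nu}\,\frac{4\cos^2\pi\nu}{4\cos^2\pi\nu-1}\le\frac{27(1+3\nu)}{32\nu}<2+\frac1\nu=1+\frac1\alpha,$$

as required.

Thus $Q$ is nonincreasing, and the bracket in Eq. (31) is strictly decreasing. The function $E^{2\alpha}\Phi$ vanishes at $E=0$ and at $E=\infty$, so it must first rise and then fall. It is positive in between, and slow dephasing gives

$$\text{QZE at every coupling if}\quad0<\alpha\le\tfrac17.\tag{32}$$

## 5. The neutron decay

Refs. [6,7] describe the neutron by $\alpha=5$ and $\omega_n=0.7823$ MeV. They propose the IZE as a possible origin of the ratio $1.0098$ between the widths found in trap and beam experiments. Equations (20) and (21) confirm the direction of the effect without perturbation theory. The exact response function also shows how much energy it costs.

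Between restarts, the amplitude of the decay products is

$$\psi_\omega(t)=-i\sqrt{\frac{\Gamma(\omega)}{2\pi}}\int_0^te^{-i(\omega-i\kappa)(t-t')}a(t')\,dt'.$$

Their yield is $2\kappa\int_0^\infty|\psi_\omega|^2dt$ for $\kappa>0$, and $|\psi_\omega(\infty)|^2$ for $\kappa=0$. By Plancherel's theorem and Eq. (6), both equal $A\,\Gamma(\omega)f(\omega)$. The mean number of starts is $1+2\mu T=T/A$. The energy distribution of the products is therefore

$$S(\omega)=T\,\Gamma(\omega)f(\omega),\tag{33}$$

which is normalized by Eq. (9). The broadening of this distribution by a detector was studied in Ref. [10].

Assume that $\Gamma(\omega)\le\Gamma_n(\omega/\omega_n)^5$, as holds for the Gaussian form factor of Ref. [6]. Let $\bar\omega=\int\omega S\,d\omega$ be the mean energy released. Since $\int f=1$, Jensen's inequality gives

$$T\ge\int_{\Gamma>0}\frac{S(\omega)}{\Gamma(\omega)}\,d\omega\ge\frac1{\Gamma_n}\left(\frac{\omega_n}{\bar\omega}\right)^5 .$$

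Hence, for any $\lambda$, $\theta$ and cutoff,

$$\bar\omega-\omega_n\ge\omega_n\left[\left(\frac{\Gamma^{\rm meas}}{\Gamma_n}\right)^{1/5}-1\right].\tag{34}$$

A ratio of $1.0098$ requires $\bar\omega-\omega_n\ge1.5$ keV, and this energy must come from whatever performs the measurement. It is about $6\times10^4$ times the thermal energy at room temperature. If the trap supplies at most 1 eV per decay, Eq. (34) limits the shortening of the lifetime to 6 ms, compared with the 8.7 s quoted in Ref. [6]. Within the models (4), such a trap cannot produce the anomaly.

## 6. Conclusions

We have derived the exact identity (15) for the response of a decay width to measurement, and from it the necessary and sufficient condition (16). Neither requires weak coupling or slow measurements. For power laws, they extend the IZE from $\alpha>1$ down to the sharp threshold $\alpha=1/2$, and Eq. (21) carries this over to decays with a form factor. For the neutron, the IZE is possible but has the energy cost (34).

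Two questions remain open. We proved that slow dephasing gives the QZE at every coupling for $0<\alpha\le1/7$, and that this fails for $\alpha>\alpha_*$. We expect it to hold up to $\alpha_*$, but have no proof. Also, strictly periodic measurements lie outside Eq. (4), and for them we have shown only the weak-coupling result (23).

## References

[1] B. Misra, E. C. G. Sudarshan, J. Math. Phys. **18**, 756 (1977).

[2] A. G. Kofman, G. Kurizki, Nature **405**, 546 (2000); arXiv:quant-ph/0102002.

[3] P. Facchi, H. Nakazato, S. Pascazio, Phys. Rev. Lett. **86**, 2699 (2001).

[4] K. Koshino, A. Shimizu, Phys. Rep. **412**, 191 (2005).

[5] M. C. Fischer, B. Gutiérrez-Medina, M. G. Raizen, Phys. Rev. Lett. **87**, 040402 (2001).

[6] F. Giacosa, *QZE and IZE in a simple approach and the neutron decay*, arXiv preprint (April 2020).

[7] F. Giacosa, G. Pagliara, *Measurement of the neutron lifetime and inverse quantum Zeno effect*, arXiv:1906.10024.

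[8] J.-M. Zhang, J. Jing, L.-G. Wang, S.-Y. Zhu, *Criterion for quantum Zeno and anti-Zeno effects*, arXiv:1805.02446.

[9] E. Lassalle, C. Champenois, B. Stout, V. Debierre, T. Durt, Phys. Rev. A **97**, 062122 (2018).

[10] B. Elattari, S. A. Gurvitz, *Influence of measurement on the life-time and the line-width of unstable systems*, arXiv:quant-ph/0001020.

[11] P. Exner, *Sufficient conditions for the anti-Zeno effect*, arXiv:quant-ph/0502125.

[12] S. Belan, V. Parfenyev, New J. Phys. **22**, 073065 (2020).

[13] V. Parfenyev, S. Belan, *Bounds and sufficient conditions in quantum Zeno effect*, arXiv:2611.01679.

[14] Y.-X. Chen, Y.-D. Jin, W.-L. Ma, *Quantum Zeno and anti-Zeno responses: universal spectral criterion for measurement-induced decay*, arXiv:2608.20702.

[15] T. D. Lee, Phys. Rev. **95**, 1329 (1954).

[16] J. Dereziński, R. Früboes, Rep. Math. Phys. **50**, 433 (2002).

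[17] L. S. Schulman, Phys. Rev. A **57**, 1509 (1998).

[18] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968), Ch. 5.
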